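# A short proof of the classification of conservative Boolean functional clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov, Dyer, Goldberg, Jerrum and McQuillan proved that, given all nonnegative unary weights, any nonnegative function of Boolean variables that is not of product form expresses implication. If it is also not log-supermodular, it expresses every nonnegative function. We give a short, self-contained proof of this theorem, including its efficient version. One determinant identity for the multilinear extension reduces both assertions to 2×2 matrices, and one explicit formula then approximates every function. The proof needs neither Post's lattice, nor affine relations, nor a classification of binary functions.

## 1. The theorem

Fix a subfield $K$ of $\mathbb R$. Let $\mathcal B$ be the set of all functions $\{0,1\}^n\to K_{\ge0}$, for all $n\ge 0$, and let $\mathcal U$ be the set of unary ones. We write a unary function as $(U(0),U(1))$, and a binary function as a matrix whose rows are indexed by the first argument. Thus

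$$
\mathrm{EQ}=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\mathrm{NEQ}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathrm{IMP}=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$

A function $F$ is *log-supermodular* (lsm) if $F(x\vee y)F(x\wedge y)\ge F(x)F(y)$ for all $x,y$. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

The following definitions are those of [1]. A *formula over* $\mathcal F\subseteq\mathcal B$ is an expression

$$
\sum_{y\in\{0,1\}^m}\ \prod_{j=1}^s\varphi_j(x,y),
$$

where each *atom* $\varphi_j$ is a function in $\mathcal F\cup\{\mathrm{EQ}\}$ applied to some of the variables.

- $\langle\mathcal F\rangle$ is the set of functions defined by formulas over $\mathcal F$.
- $\langle\mathcal F\rangle_\omega$ is the set of $G\in\mathcal B$ for which there are a **finite** set $S\subseteq\mathcal F$ and formulas $\psi_1,\psi_2,\dots$ over $S$ with $\|\psi_k-G\|_\infty<2^{-k}$.
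- $\langle\mathcal F\rangle_{\omega,p}$ is defined in the same way, with the further requirement that some Turing machine outputs $\psi_k$ in time polynomial in $k$.

Commas inside the brackets denote unions. The functions in $\mathcal N=\langle\mathrm{NEQ},\mathcal U\rangle$ are said to be of *product form*.

**Theorem.** *Let $\mathcal F\subseteq\mathcal B$ with $\mathcal F\not\subseteq\mathcal N$. Let $\langle\cdot\rangle_*$ denote either $\langle\cdot\rangle_\omega$ or $\langle\cdot\rangle_{\omega,p}$.*

1. *$\mathrm{IMP}\in\langle\mathcal F,\mathcal U\rangle_*$, and $\langle\mathrm{IMP},\mathcal U\rangle_*\subseteq\langle\mathcal F,\mathcal U\rangle_*$.*
2. *If some function in $\mathcal F$ is not lsm, then $\langle\mathcal F,\mathcal U\rangle_*=\mathcal B$.*

The main theorem of [1] (Theorem 16, in §9) is the case $\mathcal F=\{F\}$. Its non-efficient version has $K=\mathbb R$. Its efficient version has $K$ equal to the polynomial-time computable reals, which form a field ([4]; see also [1, §6]).

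## 2. Previous proofs and what is new

**The original proof.** Bulatov, Dyer, Goldberg, Jerrum and McQuillan [1] first classify the support of $F$. Non-affine supports are handled by a lemma of Creignou, Khanna and Sudan. Affine supports are divided into cases using Post's lattice and a table of plain bases. The weights are then treated using Topkis's lemma [5] on two-variable restrictions of strictly positive functions. The argument also needs a five-case classification of binary functions, a construction of every function from OR, and a general lemma on composing efficient limits.

**Later work.** Chen, Dyer, Goldberg, Jerrum, Lu, McQuillan and Richerby [2] extend the resulting complexity classification to all finite domains, using [1] for hardness. Their §3 contains the simplest earlier route I know from a function that is not a product of unary functions to a binary function with the same property. It avoids Post's lattice by combining a change of basis, Topkis's lemma and the description of modular functions. Inserting it into [1] shortens that step, but leaves the binary classification, the separate treatment of part 2 and the nested limits.

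Backens, Bulatov, Goldberg, McQuillan and Živný [3] prove a version of the classification, for rational weights, that needs only two unary functions. Their proof again passes through affine supports.

**This paper.** The contribution is the proof. It uses only elementary calculus and 2×2 matrices, and it invokes no lemma from the papers above.

| Step | Earlier arguments | Here |
|---|---|---|
| Find a binary function not of product form | Classification of supports [1, 3], or change of basis, Topkis's lemma and modular functions [2] | Identity (2) and a least-arity choice |
| Find a binary function that is not lsm | A separate smoothing gadget and Topkis's lemma [1] | The same identity |
| Normalise the binary functions | Five cases, with subcases [1] | One rescaling |
| Express every function | Separate constructions for weights and support, with nested limits [1] | Formula (4), with one limit |

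The proof treats all subfields $K$ at once. It also approximates IMP in part 1, and any fixed function in part 2, to error $\varepsilon$ with $O(\log(1/\varepsilon))$ atoms.

**Credit for ingredients.** Identity (2) is a form of the classical relation between covariances and second derivatives of a log-partition function; see Wagner [6, §3.2]. Wagner's Theorem 4.4 is the sign-reversed analogue of Lemma 1(a), proved differently. The mixed-derivative criterion for supermodularity is also classical [5], and is reproved below.

Using the multilinear extension is a continuous version of the smoothing in [1, 2], where the two conclusions of Lemma 1 are implicit. Eliminating tied variables, rescaling and powering a matrix, and using one auxiliary variable for each assignment are ideas from [1]. The symmetrisation $MM^{\mathsf T}$ appears in [3, §2.1].

## 3. The proof

Substituting formulas, with fresh bound variables, for the atoms of a formula gives another formula, by distributivity. In particular, $\langle\mathcal F,\mathcal U\rangle$ is closed under products and under summing out a variable. Its matrices are closed under transposition, matrix product, entrywise product, and scaling a row or column by an element of $K_{\ge0}$. It also contains every constant $c\in K_{\ge0}$, as $\sum_yU(y)$ with $U=(c,0)$.

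### 3.1 The determinant identity

Put $w_t=(1-t,\,t)$. For $H\in\mathcal B$ of arity $n$, indices $i\ne j$ and a point $p\in(0,1)^n$, define

$$
M_{ij}^p(a,b)=\sum_{x:\ x_i=a,\ x_j=b}H(x)\prod_{l\ne i,j}w_{p_l}(x_l).\tag{1}
$$

When $p$ is rational, call this matrix a *marginal* of $H$. Every marginal belongs to $\langle H,\mathcal U\rangle$.

**Lemma 1.**

(a) *If every marginal of $H$ has nonnegative determinant, then $H$ is lsm.*

(b) *If every marginal of $H$ has determinant zero, then $H\in\langle\mathcal U\rangle$.*

*Proof.* We may assume that $H$ is not identically zero. Its multilinear extension

$$
P(p)=\sum_{x\in\{0,1\}^n}H(x)\prod_{l=1}^n w_{p_l}(x_l)
$$

agrees with $H$ on $\{0,1\}^n$ and is strictly positive on $(0,1)^n$. So $f=\log P$ is smooth on the open cube. For $i\neq j$ we have $P=w_{p_i}M_{ij}^p\,w_{p_j}^{\mathsf T}$, and $M_{ij}^p$ does not depend on $p_i$ or $p_j$. Hence

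$$
\begin{pmatrix}P&\partial_jP\\ \partial_iP&\partial_i\partial_jP\end{pmatrix}
=\begin{pmatrix}1-p_i&p_i\\-1&1\end{pmatrix}
M_{ij}^p
\begin{pmatrix}1-p_j&-1\\p_j&1\end{pmatrix}.
$$

The two outer factors have determinant 1. Taking determinants and dividing by $P^2$ gives

$$
\partial_i\partial_jf(p)=\frac{\det M_{ij}^p}{P(p)^2}\qquad(i\ne j).\tag{2}
$$

By continuity, the hypothesis of (a) or (b) extends from rational $p$ to all $p\in(0,1)^n$.

(a) Given $p,q\in(0,1)^n$, put $r=p\wedge q$, $u=p-r$ and $v=q-r$. Then $u,v\ge0$ and $r+u+v=p\vee q$. Also $u_iv_i=0$ for every $i$. The fundamental theorem of calculus and (2) give

$$
f(p\vee q)-f(p)-f(q)+f(p\wedge q)
=\int_0^1\!\!\int_0^1\sum_{i\ne j}u_iv_j\,\partial_i\partial_jf(r+su+tv)\,ds\,dt\ \ge\ 0.
$$

Thus $P(p\vee q)P(p\wedge q)\ge P(p)P(q)$. By continuity this inequality holds on the closed cube. At the vertices it says that $H$ is lsm.

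(b) Let $h=(\frac12,\dots,\frac12)$, and let $P_i(t)$ be the value of $P$ at the point obtained from $h$ by changing its $i$th coordinate to $t$. By (2), $\partial_if(p)$ depends only on $p_i$, so it equals $(\log P_i)'(p_i)$. Therefore $f(p)-\sum_i\log P_i(p_i)$ has zero gradient and is constant. Evaluating the constant at $h$ gives

$$
P(p)=P(h)^{1-n}\prod_{i=1}^nP_i(p_i).
$$

By continuity this holds at the vertices too. The numbers $P(h)^{1-n}$, $P_i(0)$ and $P_i(1)$ lie in $K_{\ge0}$, so $H\in\langle\mathcal U\rangle$. ∎

### 3.2 Two matrices

From now on, assume $\mathcal F\not\subseteq\mathcal N$ and write $\mathcal C=\langle\mathcal F,\mathcal U\rangle$.

**Lemma 2.** *$\mathcal C$ contains a matrix of the form $R_1$ below. If some function in $\mathcal F$ is not lsm, then $\mathcal C$ also contains one of the form $R_0$:*

$$
R_1=\begin{pmatrix}1&1\\ \alpha&1\end{pmatrix},\qquad
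R_0=\begin{pmatrix}1&1\\ 1&\beta\end{pmatrix},\qquad 0<\alpha,\beta\le\tfrac14.
$$

*Proof.* Take any nonsingular matrix in $\mathcal C$ with positive entries. Divide each column by its top entry, and then divide the second row by its larger entry. The result has the shape of $R_1$ with $\alpha<1$ if the determinant is positive, and the shape of $R_0$ with $\beta<1$ if it is negative. A fixed entrywise power makes the exceptional entry at most $\frac14$. So it suffices to find matrices in $\mathcal C$ with positive entries and determinants of the required signs.

*Positive determinant.* Choose $H\in\mathcal C\setminus\mathcal N$ of least arity. By Lemma 1(b), it has a nonsingular marginal $M=M_{ij}^p$.

Suppose that $M$ has two zero entries. Being nonsingular, it is then diagonal or antidiagonal. Let $E$ be EQ or NEQ, respectively. All the weights in (1) are positive, so $H(x)=0$ whenever $E(x_i,x_j)=0$. Thus $x_i$ determines $x_j$ on the support of $H$, and

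$$
H=E(x_i,x_j)\cdot H',\qquad\text{where }H'=\sum_{x_j}H.
$$

The function $H'\in\mathcal C$ has smaller arity, so $H'\in\mathcal N$. Then $H\in\mathcal N$, a contradiction.

Hence $M$ has at most one zero entry, and one of its columns is strictly positive. It follows that $A=MM^{\mathsf T}\in\mathcal C$ has positive entries, and $\det A=(\det M)^2>0$.

*Negative determinant.* If $F\in\mathcal F$ is not lsm, Lemma 1(a) gives a marginal $D$ of $F$ with $\det D<0$. Since $D$ has no zero column, $AD\in\mathcal C$ has positive entries, and $\det(AD)<0$. ∎

For $c\in\{0,1\}$, the matrix $R_c$ is an approximate form of the constraint "$z=1$ implies $x=c$":

$$
R_c(z,x)=1\ \text{ if }z=0\text{ or }x=c,\qquad R_c(z,x)\le\tfrac14\ \text{ otherwise}.\tag{3}
$$

Fix a formula over $\mathcal F\cup\mathcal U$ for each available $R_c$. Below, every occurrence of $R_c$ stands for a copy of that fixed formula.

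### 3.3 Proof of part 1

By (3), $|R_1(z,x)^k-\mathrm{IMP}(z,x)|\le4^{-k}$. The product of $k$ copies of $R_1$ can be written down in time polynomial in $k$, so $\mathrm{IMP}\in\langle\mathcal F,\mathcal U\rangle_*$.

Now let $G\in\langle\mathrm{IMP},\mathcal U\rangle_*$, witnessed by formulas $\psi_k$ over a finite set $S$. Fix an integer $\ell\ge0$ such that all functions in $S$ are bounded by $2^\ell$. Suppose that $\psi_{k+1}$ has $m$ bound variables and $s$ atoms. Replace each of its atoms $\mathrm{IMP}(z,x)$ by $R_1(z,x)^t$, where $t=m+\ell s+k+1$.

A summand in which every IMP atom equals 1 is unchanged. Every other summand changes from $0$ to at most $2^{\ell s}4^{-t}$. The total change is at most $2^{m+\ell s}4^{-t}\le2^{-k-1}$, so the new formula approximates $G$ with error less than $2^{-k}$.

The new formulas all use one finite subset of $\mathcal F\cup\mathcal U$. If $\psi_{k+1}$ is produced in time polynomial in $k$, then $m$, $s$ and $t$ are polynomially bounded, and the new formula is also produced in polynomial time. Hence $G\in\langle\mathcal F,\mathcal U\rangle_*$. ∎

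### 3.4 Proof of part 2

Both $R_0$ and $R_1$ are now available. Given any $G\in\mathcal B$ of arity $n$, put $V=(1,2)$ and $U_a=(1,G(a))$ for $a\in\{0,1\}^n$. Define

$$
G_k(x)=\Big(\frac12\Big)^{k}\prod_{a\in\{0,1\}^n}\ \sum_{z\in\{0,1\}}U_a(z)\,V(z)^k\prod_{i=1}^nR_{a_i}(z,x_i)^k.\tag{4}
$$

The factor indexed by $a$ equals

$$
1+2^kG(a)\prod_{i=1}^nR_{a_i}(1,x_i)^k.
$$

By (3), this is $1+2^kG(x)$ when $a=x$. When $a\ne x$, it lies between $1$ and $1+2^{-k}\|G\|_\infty$. Therefore

$$
G(x)+2^{-k}\ \le\ G_k(x)\ \le\ \big(G(x)+2^{-k}\big)\big(1+2^{-k}\|G\|_\infty\big)^{2^n-1}.
$$

Since $G$ and $n$ are fixed, $\|G_k-G\|_\infty=O(2^{-k})$. So there is a constant $k_0$ with $\|G_{k+k_0}-G\|_\infty<2^{-k}$ for all $k$.

Expression (4) gives a formula with $O(k)$ atoms, over a finite subset of $\mathcal F\cup\mathcal U$ that does not depend on $k$. Writing it down only requires repeating fixed subformulas $k$ times with fresh bound variables, which takes time polynomial in $k$. Thus

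$$
G\in\langle\mathcal F,\mathcal U\rangle_{\omega,p}\subseteq\langle\mathcal F,\mathcal U\rangle_\omega.
$$

Both sets are contained in $\mathcal B$ by definition, so both equal $\mathcal B$. ∎

## 4. Why the support needs no classification

The multilinear extension of a nonzero $H\in\mathcal B$ is positive inside the cube, wherever the zeros of $H$ lie. Identity (2) therefore applies to all supports alike. Two examples from [1] illustrate this.

- The even-parity relation on three variables requires its own case in [1]. Here its marginal is $M_{12}^p=\begin{pmatrix}1-p_3&p_3\\p_3&1-p_3\end{pmatrix}$. The determinant $1-2p_3$ takes both signs, which gives both $R_0$ and $R_1$.
- The indicator of $\{1100,0011\}$ is used in [1, §5] to show that Topkis's lemma fails in the presence of zeros. It is not lsm, although every restriction to two variables has determinant zero. The marginals do detect the failure: at $p=(\frac12,\frac12,\frac12,\frac12)$ we have $M_{13}^p=\frac14\mathrm{NEQ}$, which has negative determinant.
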